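\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\vka}{\varkappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mom}{\mathsf{p}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The flat limits of de Sitter representations\\ and the mass of the graviton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which minkowskian particles can a de Sitter elementary system become when $\Lambda\to0$? Can the graviton become a tachyon? We answer these questions for arbitrary sequences of unitary irreducible representations of the de Sitter group, in every dimension $n\geq4$. A Poincar\'e representation with non-zero momentum is a limit if and only if the rescaled Casimir eigenvalues converge to its own and one of its helicities is present in the de Sitter representations. It then occurs exactly once. We solve these conditions for massive, helicity, continuous-spin and tachyonic particles, and we reduce the zero-momentum case to a branching problem independent of $\Lambda$. The flat spectrum conjectured by Basile, Bekaert and Boulanger for de Sitter gauge fields follows. In four dimensions the square of the Garidi mass always tends to the absolute value of the minkowskian squared mass. We conclude that a tachyonic limit requires a spin label of order $\Lambda^{-1/2}$ and that, except for $n=5$, the graviton is the only system whose limit is pure helicity two.
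\end{abstract}

\section{Introduction}

\subsection{A flat laboratory in a curved universe}

Imagine a laboratory of fixed size, placed in a succession of de Sitter (dS) universes whose inverse radii $\vka_j$ tend to zero. Each universe carries one elementary system, that is, a unitary irreducible representation (UIR) $\pi_j$ of the dS group. An observer prepares a state, translates or boosts it by a finite amount, and records the transition amplitude. If the records converge to those of a Wigner particle, the observer will assign to the system the mass of that particle. This procedure does not involve the choice of a wave equation.

Gazeau and Novello \cite{GN} showed why such a choice is delicate. In their spin-2 equation the graviton has $m_g^2=-2\Lambda/3$, which looks tachyonic, whereas its Garidi mass \cite{Gar} vanishes. They argued that the tachyon is only apparent, and based this reading on a list of contractions. In that list the principal series gives the massive particles and the conformal representations give the massless ones. The other UIR's are set aside as having no physical limit.

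\subsection{Known contraction limits}

The contraction of the principal series to massive particles is due, in any dimension, to Mickelsson and Niederle \cite{MN}; see also \cite{GHR}. Massless limits were obtained by extension to the conformal group \cite{AFFS,AL}. These two cases are reviewed in \cite{GPT}.

For anti de Sitter gauge fields, the flat spectrum proposed in \cite{BMV} was established at the level of field equations in \cite{BIS}. Nguyen has recently constructed massive and massless limits of anti de Sitter Hilbert spaces in four dimensions \cite{Ng}. For dS gauge fields, Basile, Bekaert and Boulanger conjectured the flat spectrum from a study of characters \cite{BBB}. The mathematical works \cite{DR,Af} concern a different contraction, in which the subgroup kept fixed is compact.

These works treat particular families. We know of no earlier necessary and sufficient condition covering all dS UIR's, with all their labels free to vary with $\Lambda$.

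\subsection{Massive, massless or tachyonic?}

Our purpose is to give this condition. We shall prove that
\begin{itemize}
\item the limits with non-zero momentum are exactly those of Table \ref{tab}, and each has multiplicity one;
\item every Poincar\'e UIR with non-zero momentum is reached in this way;
\item every non-trivial dS UIR, kept fixed, has massless limits, so that the list of \cite{GN} has to be enlarged;
\item the limits with zero momentum are determined by the Casimir eigenvalues and the restrictions to the Lorentz group.
\end{itemize}

The paper is organized as follows. Section 2 collects the group material. Section 3 defines the limits and states the criterion. Sections 4, 5 and 6 prove it, dealing in turn with non-zero momentum, multiplicities and zero momentum. Section 7 solves the criterion and returns to the graviton. Four general rules for passing to the limit are proved in the Appendix.

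\section{De Sitter and Poincar\'e (quantum) kinematics}

\subsection{The groups}

Let $n=d+1\geq4$ be the space-time dimension. We put $\hbar=c=1$, so that $\Lambda=d(d-1)\vka^2/2$. The dS group $G=\Spin_0(1,n)$ has Hermitian generators $L_{AB}$, $0\le A,B\le n$, and the signature is $(-+\cdots+)$. The $L_{\mu\nu}$ with $0\le\mu,\nu\le d$ generate the Lorentz group $\cL=\Spin_0(1,d)$. We compare the Poincar\'e group $\cP=\R^{1,d}\rtimes\cL$ with $G$ through
\begin{equation}
\Phi_\vka(a,h)=\exp(ia^\mu P_\mu)\,h,\qquad P_\mu=\vka L_{\mu n}.
\end{equation}
The maximal compact subgroup $K=\Spin(n)$ contracts to the Euclidean group $\cE=\R^d\rtimes M$, where $M=\Spin(d)$.

Representations of compact groups are named by their highest weights. We write $\lambda\prec s$ when $\lambda$ occurs in the restriction of $s$ to the next smaller spin group, that is, when the two weights interlace.

A $K$-type is written $(l,\lambda)$. Its first entry $l$ refers to $L_{dn}$, and $\lambda$ is a highest weight of $\Spin(d-1)$. The operator $\hat x$ takes the value $x=l+n/2-1$ on this $K$-type, and $\Q_\lambda$ projects on the $K$-types with given $\lambda$.

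Let $\theta\in K$ be a half-turn in the plane $(d,n)$. Then $\theta\Phi_\vka(g)\theta^{-1}=\Phi_\vka(\Theta g)$ for an automorphism $\Theta$ of $\cP$. This automorphism fixes $P_d$ and $\Spin(d-1)$, and reverses the energy. We put $\sigma^\Theta=\sigma\circ\Theta$.

\subsection{The Casimir operators}

For an algebra $\mathfrak{so}(N)$ of rank $r$ and any signature, let
\[
\Omega=\tfrac12L^{AB}e_A\wedge e_B,\qquad C_a=\la\Omega^a,\Omega^a\ra/(a!)^2,
\]
where the metric is extended to the exterior algebra. For even $N$, let $\Pf$ be the only component of $\Omega^r/r!$. These elements generate the centre of the enveloping algebra. In a representation with infinitesimal character $(y_i)$ one has \cite{MoN}
\begin{equation}\label{chi}
\chi(z):=\prod_i(z-y_i^2)=\sum_{a=0}^r(-1)^aC_a\prod_{b=0}^{r-a-1}\bigl(z-(b+\epsilon)^2\bigr),
\end{equation}
with $\epsilon=0$ for even $N$ and $\epsilon=\frac12$ for odd $N$. Up to a fixed constant of modulus one, $\Pf=\prod_iy_i$.

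For $G$ we have $r=[(n+1)/2]$ and $\Omega=\Omega_\cL+\vka^{-1}P\wedge e_n$. The two terms commute, whence
\begin{equation}\label{cas}
\vka^2C_a=\vka^2C_a^\cL+\la W_a,W_a\ra,\qquad W_a=\frac{P\wedge\Omega_\cL^{a-1}}{(a-1)!}.
\end{equation}
For odd $n$, $\vka\Pf$ is the only component of $W_r$.

At $\vka=0$ these expressions are Casimir operators of $\cP$. For a UIR $\sigma$ of $\cP$ we define $\chi_\sigma$ by the sum in (\ref{chi}), with $C_0$ replaced by $0$ and $C_a$ by $\la W_a,W_a\ra$. For odd $n$, $\Pf(\sigma)$ denotes the value of $W_r$. The same construction applies to the pair $K,\cE$.

\subsection{The de Sitter representations}

We recall the classification \cite{Dix,Hir,Ott,Sch}; see \cite{BBB,Hin} for its field content. A non-trivial UIR $\pi$ has a highest weight $s=(s_1,\dots,s_{r-1})$ of $M$ and a further label $y_0$. Its infinitesimal character is $(y_0,y_1,\dots,y_{r-1})$, with $y_i=s_i+d/2-i$ for $i\ge1$. Its $K$-types have multiplicity one and are
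\begin{equation}
(l,\lambda),\qquad l=s_1,s_1+1,\dots,\qquad\lambda\in B(\pi).
\end{equation}
Let $h$ be the number of non-zero entries of $s$. There are four series.
\begin{itemize}
\item \textbf{Principal:} $y_0=i\nu$ with $\nu\geq0$, and $B=\{\lambda\prec s\}$. The value $\nu=0$ is excluded for odd $d$ and half-integer $s$.
\item \textbf{Complementary:} $s$ is integer, $0<y_0<d/2-h$, and $B=\{\lambda\prec s\}$.
\item \textbf{Exceptional:} $s$ is integer, $1\le h<d/2$, $y_0=d/2-h$, and $B=\{\lambda\prec s:\lambda_h=0\}$.
\item \textbf{Discrete}, limits included: $d$ is odd, $y_0=q-\frac12$ with $0<q\in s_{r-1}-\mathbb N$, and $B=\{\lambda\prec s:\pm\lambda_{r-1}\geq q\}$. There is one UIR for each sign.
\end{itemize}
Here $\mathbb N$ contains $0$. For $n=4$ the Dixmier labels used in \cite{GN} are $p=s_1$ and $q=\frac12\pm y_0$. The exceptional series is then $\Pi_{p,0}$ and the discrete one is $\Pi^\pm_{p,q}$.

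If $s_1>0$, deleting $s_1$ leaves the labels of a UIR $\pi^\flat$ of $\Spin_0(1,d-1)$. The exceptional case $h=1$ gives the trivial representation. For $d=3$ one keeps the parity of $2s_1$ and obtains Bargmann's list for $SL(2,\R)$. Every UIR of $\Spin_0(1,d-1)$ arises in this way, with $s_1$ arbitrarily large. Moreover $\chi_\pi=(z-y_1^2)\chi_{\pi^\flat}$, and $B(\pi)$ consists of the $\Spin(d-1)$-types of $\pi^\flat$ with $|\lambda_1|\le s_1$.

We shall need one matrix element. Fix $\lambda\in B(\pi)$ and an $M$-type $\beta$ with $\lambda\prec\beta$. For $l\geq\max(s_1,\beta_1)$, the $K$-type $(l,\lambda)$ contains $\beta$ once. Let $u_x$ be a unit highest weight vector of this copy. With suitable phases, the Gelfand--Tsetlin formula \cite{Hir,Ott,Sch} gives $\la u_{x+1},L_{0n}u_x\ra=A(x+\frac12)\geq0$, where
\begin{equation}\label{GT}
4A(t)^2=\left|\frac{\chi_\pi(t^2)\,\chi_\beta(t^2)}{\delta(t)\,\chi_\lambda\bigl((t-\frac12)^2\bigr)\,\chi_\lambda\bigl((t+\frac12)^2\bigr)}\right|.
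\end{equation}
Here $\delta=1$ for even $n$ and $\delta=t^2(t^2-\frac14)$ for odd $n$. The denominator is an even monic polynomial in $t$, and the quotient grows like $t^2$.

Being components of a $K$-vector, $L_{01},\dots,L_{0n}$ change at most one entry of a $K$-type, by one unit. They also satisfy
\begin{equation}\label{sum}
\sum_{i=1}^dL_{0i}^2+L_{0n}^2=C_1^K-C_1 .
\end{equation}

\subsection{The Poincar\'e representations}

In Wigner's construction, $W_a$ acts at each momentum $\mom$ separately. The exterior product with $\mom$ retains only the generators of the little group.

If $\mom$ is not null and $\tau$ is the UIR of the little group, this gives $\la W_a,W_a\ra=\la\mom,\mom\ra C_{a-1}(\tau)$. If $\mom\ne0$ is null, choose a null $\bar\mom$ with $\la\mom,\bar\mom\ra=1$. Then
\[
\mom\wedge\Omega_\cL=\mom\wedge(\Omega_\perp+\bar\mom\wedge\Xi),
\]
where $\Omega_\perp$ and $\Xi$ collect the rotations and translations of the little group $\R^{d-1}\rtimes\Spin(d-1)$. The bivector $\mom\wedge\bar\mom$ has square $-1$. Repeating the first computation inside the little group, we get $\la W_a,W_a\ra=-\xi^2C_{a-2}(\upsilon)$, where $\xi=|\Xi|$ and $\upsilon$ represents the stabilizer of $\Xi$. Hence the following list.
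\begin{itemize}
\item \textbf{Massive:} $\la\mom,\mom\ra=-m^2$, $\tau$ is a UIR of $\Spin(d)$, and $\chi_\sigma=m^2\chi_\tau$.
\item \textbf{Tachyonic:} $\la\mom,\mom\ra=m^2$, $\tau$ is a UIR of $\Spin_0(1,d-1)$, and $\chi_\sigma=-m^2\chi_\tau$.
\item \textbf{Continuous spin:} $\mom$ is null, $\xi>0$, $\upsilon$ is a UIR of $\Spin(d-2)$, and $\chi_\sigma=-\xi^2\chi_\upsilon$.
\item \textbf{Helicity:} $\mom$ is null, $\xi=0$, the label is a UIR $\lambda$ of $\Spin(d-1)$, and $\chi_\sigma=0$.
\item \textbf{Zero momentum:} $\sigma$ is a UIR of $\cL$, and $\chi_\sigma=0$.
\end{itemize}
For odd $n$, $\Pf(\sigma)$ is $m\Pf(\tau)$ or $\xi\Pf(\upsilon)$ in the first three cases, up to a constant of modulus one depending only on the orbit. It vanishes in the last two.

For non-zero momentum, let $B(\sigma)$ be the set of $\Spin(d-1)$-types of the little group representation. We call them the \emph{helicities} of $\sigma$. They refer to rotations around the spatial momentum $\vec P$, whatever the sign of the energy.

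Each helicity has multiplicity one. Thus $\sigma|_\cE$ is a direct integral of the UIR's $(k,\lambda)$ of $\cE$, with $k=|\vec P|$ and $\lambda\in B(\sigma)$. Each occurs once for each sign of energy present on the orbit. In a representation of $\cP$, $\Q_\lambda$ will denote the projector on the $\cE$-types $(k,\lambda)$ with $k>0$.

\paragraph{Uniqueness.} \emph{Let $\sigma$ and $\sigma'$ have non-zero momentum, the same Casimir eigenvalues and a common helicity. Then $\sigma'\simeq\sigma$ or $\sigma'\simeq\sigma^\Theta$.}

Indeed, $\Theta$ preserves Casimir eigenvalues and helicities, so we may assume that the orbits coincide. The list then gives the infinitesimal character of $\tau$, or $\xi$ and that of $\upsilon$. This settles the massive and continuous-spin cases; for $d=3$ the helicity fixes the character $\upsilon$ of $\mathbb Z_2$. The helicity case is immediate.

For tachyons, the $\Spin(d-1)$-invariants in $U(\mathfrak{so}(1,d-1))$ are generated by the two centres \cite{Kn}. An irreducible Harish-Chandra module is determined by the action of these invariants on one non-zero isotypic component. So $\tau$ is determined by its infinitesimal character and one helicity.

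\section{Minkowskian content of dS elementary systems}

\subsection{Flat limits}

Let $\pi_j$ be non-trivial UIR's of $G$, let $\vka_j\to0$, and put $U_j=\pi_j\circ\Phi_{\vka_j}$. A unitary representation $\Sigma$ of $\cP$, with cyclic unit vector $v$, is a \emph{flat limit} if there are unit vectors $v_j$ such that
\begin{equation}\label{def}
\la v_j,U_j(g)v_j\ra\longrightarrow\la v,\Sigma(g)v\ra
\end{equation}
uniformly on compact subsets of $\cP$. This is Fell's convergence, with a varying group. Strong convergence of the operators on a common Hilbert space implies it.

Locally uniform convergence is metrizable. So $\Sigma$ is a flat limit as soon as every subsequence has a further subsequence for which it is one.

Given (\ref{def}), we write $w_j\to w$ if $\|w_j\|\to\|w\|$ and $\la U_j(g)v_j,w_j\ra\to\la\Sigma(g)v,w\ra$ for all $g$. The Appendix proves the following rules.
\begin{itemize}
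\item[R1.] If $\|L_{\mu\nu}v_j\|$ and $\|P_\mu v_j\|$ are bounded, a subsequence of the unit vectors $v_j$ defines a flat limit.
\item[R2.] Every $w$ is the limit of some $w_j$. Convergence respects sums and scalar products, and $U_j(g)w_j\to\Sigma(g)w$ locally uniformly in $g$. A UIR weakly contained in a direct sum of flat limits is a flat limit.
\item[R3.] If $w$ is a G\aa rding vector, one can choose $w_j\to w$ so that $Dw_j\to Dw$ for every polynomial $D$ in $L_{\mu\nu}$, $P_\mu$ and $\vka$.
\item[R4.] If $w_j\to w$ and $f\in C_c(0,\infty)$, then
\[
f(\vka_j^2C_1^K)w_j\to f(\vec P^2)w,\qquad f(\vka_j\hat x)\Q_\lambda w_j\to f(|\vec P|)\Q_\lambda w .
\]
\end{itemize}
By R2, the definition does not depend on the cyclic vector. Replacing $v_j$ by $\pi_j(\theta)v_j$ shows that $\Sigma$ and $\Sigma^\Theta$ are flat limits together.

\subsection{The contraction criterion}

\emph{A UIR $\sigma$ of $\cP$ is a flat limit of $(\pi_j,\vka_j)$ if and only if it satisfies {\rm(A)} and the relevant one of {\rm(B)} and {\rm(B$_0$)}.}
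\begin{itemize}
\item[(A)] \emph{$\vka_j^2\chi_{\pi_j}\to\chi_\sigma$ coefficientwise and, for odd $n$, $\vka_j\Pf(\pi_j)\to\Pf(\sigma)$.}
\item[(B)] \emph{Non-zero momentum: some helicity of $\sigma$ belongs to $B(\pi_j)$ for all large $j$.}
\item[(B$_0$)] \emph{Zero momentum: $\sigma|_\cL$ is a Fell limit of the restrictions $\pi_j|_\cL$, that is, {\rm(\ref{def})} can be achieved for $g\in\cL$.}
\end{itemize}
\emph{For non-zero momentum, every helicity of a flat limit $\sigma$ satisfies {\rm(B)}, and $\sigma\oplus\sigma$ is never a flat limit.}

\medskip
Necessity follows at once from the rules. Rule R3, applied to (\ref{cas}), shows that in any flat limit the Casimir operators are scalars, equal to the limits of the rescaled dS eigenvalues. This gives (A). If $\lambda\in B(\sigma)$, then $f(|\vec P|)\Q_\lambda w\neq0$ for suitable $f$ and $w$. By R4, $\Q_\lambda\neq0$ in $\pi_j$ for large $j$. Condition (B$_0$) is a restriction of (\ref{def}).

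The next three sections prove the rest.

\section{Contraction limits with non-zero momentum}

Assume (A), and let $\lambda$ be a helicity as in (B). The difficulty is to find states on which the boosts remain bounded, since their matrix elements are of order $\vka^{-1}$ at finite momentum. We drop the index $j$. All estimates are uniform in $j$.

\subsection{The matrix element at large quantum numbers}

By (A), every elementary symmetric function of the $y_i^2$ is $O(\vka^{-2})$. In particular $y_i=O(\vka^{-1})$. Fix $\beta$ with $\lambda\prec\beta$. Choose an interval $I=[k_0,k_0+1]$, with $k_0$ so large that, for $\vka x$ in a neighbourhood of $I$, the vectors $u_x$ exist and $|\sum_iy_i^2|\le x^2/2$. Put
\[
\omega(t)=\Bigl(t^2-\sum_{i=0}^{r-1}y_i^2\Bigr)^{1/2}.
\]
In this range $t$ and $\omega$ are of exact order $\vka^{-1}$, while $\omega'=O(1)$ and $\omega''=O(\vka)$.

The symmetric functions of degree at least two are $O(t^2)$. Therefore
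\[
\chi_\pi(t^2)=t^{2r-2}\bigl(\omega(t)^2+O(1)\bigr).
\]
The remaining factor in (\ref{GT}) is even in $t$ and independent of $j$, so it equals $t^{2-2r}(1+O(t^{-2}))$. Hence
\begin{equation}\label{asym}
2A(t)=\omega(t)+O(\vka),\qquad (C_1^K-C_1)u_x=\bigl(\omega(x)^2+O(1)\bigr)u_x .
\end{equation}
The second relation comes directly from (\ref{chi}).

\subsection{A wave packet with bounded boosts}

Let $F\neq0$ be smooth, real and supported inside $I$. Let $\mathcal X$ contain every second admissible value of $x$, and let $\mathcal X'$ contain the others. Put
\begin{equation}
\psi=\sum_{x\in\mathcal X}F(\vka x)\,u_x .
\end{equation}
Then $\|\psi\|^2$ is of exact order $\vka^{-1}$. For $x\in\mathcal X'$, (\ref{asym}) gives
\begin{align*}
\la u_x,L_{0n}\psi\ra&=A(x-\tfrac12)F(\vka x-\vka)+A(x+\tfrac12)F(\vka x+\vka)\\
&=\omega(x)F(\vka x)+O(\vka).
\end{align*}
In the last step the first-order Taylor terms cancel, and the second derivative of $b\mapsto\omega(x+b/2)F(\vka x+\vka b)$ is $O(\vka)$.

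Set $\gamma(x)=\omega(x)^2F(\vka x)^2$. The sums below have $O(\vka^{-1})$ non-zero terms, so Bessel's inequality and (\ref{asym}) yield
\begin{align*}
\|L_{0n}\psi\|^2&\geq\sum_{x\in\mathcal X'}\gamma(x)-O(\vka^{-1}),\\
\la\psi,(C_1^K-C_1)\psi\ra&=\sum_{x\in\mathcal X}\gamma(x)+O(\vka^{-1}).
\end{align*}
We subtract and use (\ref{sum}). Since $\gamma''=O(1)$,
\begin{equation}\label{boost}
\sum_{i=1}^d\|L_{0i}\psi\|^2\le\sum_{x\in\mathcal X}\Bigl[\gamma(x)-\frac{\gamma(x-1)+\gamma(x+1)}2\Bigr]+O(\vka^{-1})=O(\vka^{-1}).
\end{equation}

Thus the boosts are bounded on $v_j=\psi/\|\psi\|$. The rotations are bounded because the $M$-type is fixed. The spatial momenta are bounded by $\sum_iP_i^2\le\vka^2C_1^K$, and the energy is bounded by (\ref{sum}).

\subsection{Identification of the limit}

By R1, a subsequence has a flat limit $\Sigma$ with cyclic vector $v$. Its Casimir eigenvalues are those of $\sigma$. Taking $f=1$ on $I$ in R4, we get $v=f(|\vec P|)\Q_\lambda v$.

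Decompose $\Sigma$ into a direct integral of UIR's. Since $v$ is cyclic, almost every component has non-zero momentum and has $\lambda$ among its helicities. By uniqueness, it is $\sigma$ or $\sigma^\Theta$. One of these two is therefore a flat limit of the subsequence, and then so is the other.

The argument applies to every subsequence. Hence $\sigma$ is a flat limit of the whole sequence.

\section{Counting the degrees of freedom}

Suppose that $\sigma$ has non-zero momentum and that $\sigma\oplus\sigma$ is a flat limit. Then (A) and (B) hold, and we keep the notation of Section 4.

If $\sigma^\Theta\not\simeq\sigma$, we add the approximating vectors of $\sigma\oplus\sigma$ and of $\sigma^\Theta\oplus\sigma^\Theta$. Any subsequential limit of the cross terms is a matrix element of an intertwiner between these disjoint representations, so it vanishes. In all cases we obtain, along a subsequence, a flat limit $\Sigma$ in which each sign of the energy occurs twice.

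Let $\Q$ be $\Q_\lambda$ times the projector on highest weight vectors of $M$-type $\beta$. For large $k_0$, the operator $|\vec P|$ has spectral multiplicity four over $I$ on the range of $\Q$. We show that this multiplicity is at most two.

The operator
\[
D=\vka[C_1^K,L_{0n}]=\pm i\sum_{i=1}^d(P_iL_{0i}+L_{0i}P_i)
\]
is of the kind allowed in R3. So a G\aa rding vector $w$ has approximants $w_j$ with $\|Dw_j\|$ bounded. Put $F_j(x)=\la u_x,w_j\ra$, and let $w_{j,x}$ be the component of $w_j$ on $\hat x=x$.

Besides its components on $u_{x\pm1}$, the vector $L_{0n}u_x$ has components only on $K$-types with the same $x$. On these, $C_1^K$ differs by $O(1)$ from its value on $u_x$. Also $\|L_{0n}u_x\|=O(\vka^{-1})$ by (\ref{sum}). With $t_\pm=x\pm\frac12$, it follows that
\[
\la u_x,Dw_j\ra=2\vka\bigl[t_-A(t_-)F_j(x-1)-t_+A(t_+)F_j(x+1)\bigr]+O(\|w_{j,x}\|).
\]
By (\ref{asym}), both coefficients $2\vka t_\pm A(t_\pm)$ equal $\vka x\omega(x)+O(1)$, and $\vka x\omega(x)$ is of exact order $\vka^{-1}$. Squaring and summing, we obtain
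\begin{equation}
\sum_{\vka x\in I}|F_j(x+1)-F_j(x-1)|^2=O(\vka^2).
\end{equation}

Interpolate $(2\vka)^{-1/2}F_j$ linearly in $k=\vka x$, separately on $\mathcal X$ and $\mathcal X'$. The resulting pair of functions is bounded in the Sobolev space $H^1(I;\mathbb C^2)$. By Rellich's theorem and a diagonal argument, a subsequence converges in $L^2(I;\mathbb C^2)$ to some $Jw$, for all $w$ in a countable dense set.

The $M$-projector in $\Q$ is an integral over $M$, so it passes to the limit by R2. Together with R4 this gives, for $f$ continuous and supported inside $I$,
\[
\la w,f(|\vec P|)\Q w'\ra=\int_If(k)\,\la Jw(k),Jw'(k)\ra_{\mathbb C^2}\,dk .
\]
Hence $f(|\vec P|)\Q w\mapsto fJw$ extends to an isometry into $L^2(I;\mathbb C^2)$ which carries $|\vec P|$ to multiplication by $k$. The spectral multiplicity is at most two, a contradiction.

\section{Contraction limits with zero momentum}

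Let $\rho$ be a UIR of $\cL$ satisfying (A) and (B$_0$). Let $\cZ$ be the set of zero-momentum UIR's which are flat limits of some subsequence. It is Fell closed, by the diagonal argument used for R2. We shall prove that
\begin{equation}\label{weak}
\|\rho(f)\|\le\sup_{\rho'\in\cZ}\|\rho'(f)\|\qquad\mbox{for all }f\in C_c(\cL).
\end{equation}
This means that $\rho$ is weakly contained in $\cZ$, so $\rho\in\cZ$. Since the hypotheses pass to subsequences, the criterion will follow.

The vectors supplied by (B$_0$) may have large momenta. We first localize them in $\log\hat x$, by the method of quadratic partitions of unity familiar from Schr\"odinger operators \cite{CFKS}.

\subsection{Localization}

Fix $f$ and $\varepsilon>0$. By (B$_0$) and smoothing over $\cL$, there are, for large $j$, unit vectors $v_j$ with $\|\pi_j(f)v_j\|^2\geq\|\rho(f)\|^2-\varepsilon$ and $\sum_X\|Xv_j\|^2$ bounded. Here $X$ runs over the $L_{\mu\nu}$.

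Put $c_j=1+|C_1(\pi_j)|^{1/2}$ and $Y=\log(\hat x+c_j)$. Condition (A) gives $\vka_jc_j\to0$. Choose a real $\eta\in C_c^\infty(-1,1)$ with $\sum_{b\in\mathbb Z}\eta(y-b)^2=1$. For $T\ge1$, define the isometry
\[
Vw=\bigl(\eta(Y/T-b)\,w\bigr)_{b\in\mathbb Z}.
\]

Rotations commute with $V$. On the eigenspace $\hat x=x$, a boost has norm $O(x+c_j)$ by (\ref{sum}). It changes $x$ by at most one, and so changes $Y$ by $O((x+c_j)^{-1})$. Consequently $\|XV-VX\|=O(1/T)$, uniformly in $j$. This holds first on $K$-finite vectors, which form a core for $X$. Integration along one-parameter subgroups gives $\|\pi_j(f)V-V\pi_j(f)\|=O(1/T)$.

Fix $T$ large. The components $v_{j,b}$ of $Vv_j$ satisfy, with a constant $S>0$,
\[
\sum_b\|v_{j,b}\|^2=1,\quad\sum_b\|\pi_j(f)v_{j,b}\|^2\geq\|\rho(f)\|^2-2\varepsilon,\quad\sum_{b,X}\|Xv_{j,b}\|^2\le S.
\]
By averaging, one normalized component $w_j$ obeys
\begin{equation}\label{piece}
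\|\pi_j(f)w_j\|^2-\frac\varepsilon S\sum_X\|Xw_j\|^2\geq\|\rho(f)\|^2-3\varepsilon .
\end{equation}
In particular $\|Xw_j\|$ is bounded. On $w_j$ we have $N_j\le\hat x+c_j\le e^{2T}N_j$ for some $N_j$. Hence $\|L_{\mu n}w_j\|=O(N_j)$. After passing to a subsequence, there are two cases.

\subsection{The two possible scales}

\paragraph{Case $\vka_jN_j\to0$.} Then $\|P_\mu w_j\|\to0$. Rule R1 gives a flat limit $\Sigma$ with trivial translations. By R2 it is weakly contained in $\cZ$.

\paragraph{Case $\vka_jN_j$ bounded away from zero.} Use the auxiliary curvature $\vka_j'=1/N_j=O(\vka_j)$. Rule R1 gives a flat limit $\Sigma$ of $(\pi_j,\vka_j')$, whose Casimir operators vanish by (A).

Since $\vka_j'c_j\to0$, the spectrum of $\vka_j'^2C_1^K$ on $w_j$ stays in a compact subset of $(0,\infty)$. By R4, $\Sigma$ has no zero-momentum part. It is thus a direct sum of helicity representations $\sigma$. Each of them satisfies (B), by necessity for $\vka_j'$. By Section 4, each is then also a flat limit for the original $\vka_j$.

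A helicity representation is equivalent to $(a,h)\mapsto\sigma(ta,h)$ for every $t>0$. Letting $t\to0$, we see that every diagonal coefficient of $\sigma|_\cL$, extended trivially to translations, is a limit as in (\ref{def}). So $\Sigma|_\cL$ is again weakly contained in $\cZ$.

\medskip
In both cases (\ref{piece}) gives $\|\Sigma(f)\|^2\geq\|\rho(f)\|^2-3\varepsilon$. This proves (\ref{weak}) and completes the proof of the criterion.

\section{Contraction limits and the interpretation of mass}

\subsection{The four regimes}

Table \ref{tab} solves the criterion for non-zero momentum. Equalities between discrete labels are required for all large $j$. The notation $\pi_j^\flat\to\tau$ means that the infinitesimal characters converge and that some fixed $\Spin(d-1)$-type of $\tau$ occurs in $\pi_j^\flat$ for large $j$.

For odd $n$, the chiral labels of $\tau$ and $\upsilon$ depend on an orientation. On each orbit we choose it so that the signs of the Pfaffians in (A) agree.

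\begin{table}[ht]
\caption{Necessary and sufficient conditions for a flat limit with non-zero momentum.}\label{tab}
\begin{center}
\begin{tabular}{|l|l|}\hline
Limit & Conditions on $\pi_j$\\ \hline
massive $(m,\tau)$ & principal series, $\vka\nu\to m$, $s=\tau$\\ \hline
tachyonic $(m,\tau)$ & $\vka s_1\to m$, $\pi_j^\flat\to\tau$\\ \hline
continuous spin $(\xi,\upsilon)$ & principal series, $\nu\to\infty$, $s_1\to\infty$,\\
 & $\vka\nu s_1\to\xi$, $(s_2,s_3,\dots)=\upsilon$\\ \hline
helicity $\lambda$ & $\vka(1+|y_0|)(1+s_1)\to0$, $\lambda\in B(\pi_j)$\\ \hline
\end{tabular}
\end{center}
\end{table}

For $d=3$, the last condition for continuous spin means that $2s_1$ has the parity prescribed by $\upsilon$.

To derive the table, note that $\vka^2\chi_\pi$ has leading coefficient $\vka^2\to0$. If it tends to a non-zero polynomial of degree $r-e$, then exactly $e$ roots go to infinity and the others converge to the roots of the limit. A negative root can only be $-\nu^2$, in the principal series. If a positive root is large, the largest one is $y_1^2$.

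\paragraph{Massive case.} One root $z_1$ escapes, and $\vka^2z_1\to-m^2$. Thus $\vka\nu\to m$. The other roots are discrete, so together with the Pfaffian they force $s=\tau$. This is the converse of the result of \cite{MN}.

\paragraph{Tachyonic case.} One root escapes, and $\vka^2z_1\to m^2$. Thus $\vka s_1\to m$. Since $\chi_\pi=(z-y_1^2)\chi_{\pi^\flat}$, the rest of (A) and (B) says exactly that $\pi_j^\flat\to\tau$.

\paragraph{Continuous-spin case.} Two roots escape, and $\vka^2z_1z_2\to-\xi^2$. They are $-\nu^2$ and $y_1^2$, and the other roots fix $\upsilon$. This is the curved analogue of the known limit of large spin and small mass \cite{KR}.

\paragraph{Helicity case.} Condition (B) bounds $s_2,s_3,\dots$. The largest coefficient of a monic polynomial of given degree is comparable to $\prod_i(1+|z_i|)$, where the $z_i$ are its roots. So (A) is equivalent to the scaling in the table.

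\medskip
In the first three cases the converse follows by substituting the scalings into $\vka^2\chi_\pi$ and reading $B(\pi)$ from Section 2.3. Every row can be realized, for all values of the Poincar\'e labels. Hence \emph{every Poincar\'e UIR with non-zero momentum is a flat limit of dS UIR's}.

\subsection{Fixed representations and gauge fields}

For constant $\pi_j=\pi$, the limits with non-zero momentum are exactly the helicity representations $\lambda\in B(\pi)$. Each occurs once for each sign of the energy.

In four dimensions, the principal and complementary series give the helicities $-p,\dots,p$, and $\Pi^\pm_{p,q}$ gives $\pm q,\dots,\pm p$. Every $\Pi_{p,0}$ gives the massless scalar. This includes the minimally coupled field $\Pi_{1,0}$, which \cite{GN} regarded as having no minkowskian counterpart. The difference is that (\ref{def}) does not require a conformal extension.

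Consider now a unitary gauge field with Young diagram $(s_1,\dots,s_h)$ and depth $t$, where $1\le t\le s_h$ and $t=1$ is the strictly massless case. Put $q=s_h-t+1$. According to \cite{BBB}, its representation is
\begin{itemize}
\item exceptional, with weight $(s_1,\dots,s_h,q)$, if $h+1<d/2$;
\item principal, with this weight and $\nu=0$, if $h+1=d/2$;
\item the pair of discrete series with weight $(s_1,\dots,s_h)$ and label $q$, if $h=(d-1)/2$.
\end{itemize}
In all three cases the sets $B$ of Section 2.3 give the flat spectrum
\begin{equation}
s_1\geq\lambda_1\geq s_2\geq\dots\geq s_h\geq|\lambda_h|\geq s_h-t+1,\qquad\lambda_i=0\ \ (i>h).
\end{equation}
At most $t-1$ boxes are removed from the last row. This is the spectrum conjectured in \cite{BBB}, here proved in the sense of (\ref{def}) and with multiplicity one.

\subsection{The Garidi mass}

For $n=4$ the Garidi mass is
\[
m_H^2=\vka^2(p-q)(p+q-1)=\vka^2\bigl[(s_1-\tfrac12)^2-y_0^2\bigr].
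\]
In the massive regime $\vka s_1\to0$ and $-\vka^2y_0^2\to m^2$. In the tachyonic regime $y_0$ is bounded and $\vka s_1\to m$. In both null regimes $\vka s_1$ and $\vka y_0$ tend to zero. Therefore, \emph{for every flat limit with momentum $\mom\neq0$,}
\begin{equation}
\lim_jm_H^2=|\la\mom,\mom\ra| .
\end{equation}

The Garidi formula thus always gives the correct modulus. It gives the correct sign when $p$ is bounded, but it misses the sign of a tachyon. For example, $\Pi_{p,0}$ with $\vka p\to m>0$ has $m_H\to m$ and tends to the scalar tachyon. This agrees with the description of these representations by tachyonic scalar fields \cite{BEM}.

\subsection{The graviton}

By Table \ref{tab}, a tachyonic limit needs $s_1\sim m/\vka$. \emph{No family of UIR's with bounded $s_1$ has a tachyonic limit.} In particular the negative value $m_g^2=-2\Lambda/3$ does not signal one, as was argued in \cite{GN}.

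The graviton is also singled out by its limit. \emph{Suppose that the helicity $\lambda=(2,0,\dots,0)$ is a flat limit, and that no other helicity representation, apart from its image under $\Theta$, is a limit of any subsequence. Then, for large $j$, $\pi_j$ is}
\begin{itemize}
\item \emph{the graviton $\Pi^+_{2,2}$, if $n=4$;}
\item \emph{a principal series with $s=(2,\pm2)$ and $\vka_j\nu_j\to0$, if $n=5$;}
\item \emph{the graviton, that is, the exceptional UIR with $s=(2,2,0,\dots)$, if $n\geq6$.}
\end{itemize}

Indeed, $B(\pi_j)$ is a product of lattice intervals. If it differed from $\{\lambda\}$ infinitely often, it would contain a fixed neighbour of $\lambda$ infinitely often. That neighbour would be a limit of a subsequence, by the criterion. So $B(\pi_j)=\{\lambda\}$ for large $j$.

For $d=3$ this forces $p=q=2$. For $d=4$ it forces $s_1=|s_2|=2$, which occurs only in the principal series. For $d\geq5$ the discrete series is excluded, because the last entry of $\lambda$ vanishes, and so is the exceptional case $h=1$. In the remaining cases $\lambda_1$ ranges between $s_2$ and $s_1$, so $s_1=s_2=2$. The value $\lambda_2=2$ then occurs unless $\pi_j$ is exceptional with $h=2$.

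For $n=4$, helicity $-2$ selects $\Pi^-_{2,2}$ in the same way. This is a kinematical form of the van Dam--Veltman--Zakharov discontinuity \cite{vDVZ}: outside five dimensions, any other way of reaching helicity two brings further helicities with it.

\section{Conclusion}

We have replaced the list of contractions behind the mass interpretation of \cite{GN} by a necessary and sufficient criterion, valid for all series and all dimensions $n\geq4$. For non-zero momentum the answer is explicit and multiplicity free. For zero momentum we have obtained a reduction and not an explicit list: one still needs the Lorentz content of the $\pi_j$, a problem studied for $n=4$ in \cite{St}. Our statements concern one-particle kinematics and do not address couplings.

Within this framework the dS graviton is massless in the minkowskian sense as well as in the dS sense. Its only limits with non-zero momentum carry helicity two, once for each polarization and sign of the energy. Tachyons do arise from unitary dS systems, but only when the label $s_1$ grows like the radius of the universe.

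\appendix
\section{The rules for passing to the limit}

On any compact subset of $\cP$, the map $\Phi_\vka$ is a chart for small $\vka$. By the Baker--Campbell--Hausdorff formula, the group law of $G$ in this chart is smooth in $\vka$ down to $\vka=0$, where it is the law of $\cP$. The arguments below are of the usual Trotter--Kato kind.

\paragraph{Rule R1.} The bounds make $g\mapsto U_j(g)v_j$ uniformly Lipschitz on compact sets. By the Arzel\`a--Ascoli theorem, a subsequence of the coefficients converges locally uniformly. The limit is positive definite because the group laws converge. The Gelfand--Naimark--Segal construction gives $(\Sigma,v)$.

\paragraph{Rule R2.} For a finite sum $w=\sum_bc_b\Sigma(g_b)v$, take $w_j=\sum_bc_bU_j(g_b)v_j$. The convergence of the group laws and (\ref{def}) give the assertions for such vectors. Density, unitarity and a diagonal choice extend them to all $w$. Two sequences approximating the same $w$ differ by a sequence tending to zero in norm.

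If a UIR is weakly contained in a direct sum, its normalized diagonal coefficients are locally uniform limits of normalized diagonal coefficients of the individual summands \cite[3.4.1 and 13.5.2]{DixC}. Another diagonal choice proves the last assertion.

\paragraph{Rule R3.} Let $w=\Sigma(f)w'$ with $f\in C_c^\infty(\cP)$, and let $w_j'\to w'$. Put
\[
w_j=\int f(g)\,U_j(g)w_j'\,dg .
\]
Each rescaled generator acts on $U_j(g)$ as a vector field whose coefficients are smooth in $\vka_j$, including at zero. Integration by parts writes $Dw_j$ as the same integral with a function $f_j$. The $f_j$ have support in a fixed compact set and converge uniformly to the function representing $Dw$. Now apply R2. The same proof works with smoothing over $\cE$ or $\cL$, for polynomials in their generators.

\paragraph{Rule R4.} Let $Z_\vka$ be the commuting family formed by the $\vka^2C_a^K$ and, for even $n$, by $\vka\Pf^K$. Its limit $Z_0$ consists of Casimir operators of $\cE$. They are essentially self-adjoint on the G\aa rding space of $\Sigma|_\cE$ \cite{NS}.

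By R3 for $\cE$, each resolvent $(Z_{\vka_j}\pm i)^{-1}$ carries approximants of $w$ to approximants of $(Z_0\pm i)^{-1}w$ for a dense set of $w$. Uniform boundedness extends this to all $w$. The Stone--Weierstrass theorem then gives
\begin{equation}\label{fc}
\varphi(Z_{\vka_j})w_j\to\varphi(Z_0)w
\end{equation}
for every continuous $\varphi$ vanishing at infinity. The first component of $Z_0$ is $\vec P^2$, so the first half of R4 follows.

On the $\cE$-type $(k,\lambda)$, the computation of Section 2.4 gives the polynomial $-k^2\chi_\lambda$ and, for even $n$, the Pfaffian $k\Pf(\lambda)$. On the $K$-type $(l,\lambda')$ the corresponding values are $\vka^2(z-x^2)\chi_{\lambda'}$ and $\vka x\Pf(\lambda')$.

Suppose that the latter converge to the former, with $\vka\to0$ and $k>0$. Continuity of the roots and discreteness of the weights give $\vka x\to k$ and, eventually, $\lambda'=\lambda$. The Pfaffian fixes the sign of the last entry. The same argument separates the $\cE$-types with different $\lambda$.

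By compactness, the arc $\{Z_0(k,\lambda):k\in\mathrm{supp}\,f\}$ therefore has a bounded neighbourhood which, for small $\vka$, contains only $K$-types and $\cE$-types with this $\lambda$. Take $\varphi$ to be $f(\sqrt{Z_1})$, extended by zero for $Z_1\le0$, times a cutoff supported in that neighbourhood and equal to one near the arc. Then $\varphi(Z_0)=f(|\vec P|)\Q_\lambda$ and $\|\varphi(Z_\vka)-f(\vka\hat x)\Q_\lambda\|\to0$. So (\ref{fc}) gives the second half of R4.

\end{document}
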